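# Exact one-loop energy of the folded superstring in $AdS_3\times S^3\times M^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the one-loop energy of the folded Green–Schwarz string for $M^4=S^3\times S^1$ and $M^4=T^4$, at finite spin and angular momenta, for any ratio of the radii and for mixed flux. The result is a single contour integral of digamma functions, summed over the roots of $\mathfrak d(2,1;\alpha)$. Its short string expansion gives new strong coupling coefficients for two Regge trajectories and reproduces coefficients fitted to numerical solutions of the quantum spectral curve. For pure R-R flux we obtain the dressing part of the energy to all orders in the spin and show that it does not depend on the radii. For $T^4$ it equals the contribution of the Frolov–Sfondrini phase plus a Casimir term of the massless fermions. This resolves the mismatch found by Beccaria and Macorini.

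## 1 Introduction and summary

Strings on $AdS_3\times S^3\times M^4$ are classically integrable for any mixture of R-R and NS-NS flux [1, 2]. Their quantum spectrum is described by Bethe equations and spectral curves that are partly conjectural, so direct world-sheet computations are valuable. The folded string [3], with spin $S=\sqrt\lambda\,\mathcal S$ and angular momentum $J=\sqrt\lambda\,\mathcal J$, is a good probe because it connects short strings to the asymptotic Bethe Ansatz.

For pure R-R flux, its one-loop energy $E_1$ has been studied at $J=0$ and for long strings [4, 5]. Beccaria and Macorini [6] computed it at finite $\mathcal J$ through order $\mathcal S^2$. They found that the dressing part at this order is independent of the radii, and that it disagrees with the phase proposed in [5] (BLMT). Two crossing-symmetric phases have appeared since. One is due to Borsato et al. [7] (BOSST, see also [8]) and the other to Frolov and Sfondrini [9] (FS). Abbott and Aniceto showed, for a circular string, that massless wrapping must also be included [10].

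Short strings have meanwhile been studied with the Virasoro–Shapiro amplitude [11, 14], the quantum spectral curve (QSC) [12, 16] and string field theory [13, 15]. The mixed flux dimensions of [13] combine an expansion around the NS-NS point with a polynomial Ansatz in the flux. The missing one-loop string computation is pointed out in both [11] and [12].

Here we carry out this computation without expanding in any charge. Our main result is

$$
\kappa E_1=\nu_1+\nu_2-\kappa+w-1-\oint_{\mathcal C}\frac{1}{2\pi i}\Big[\frac{y\,dp}{1-p^2}+\sum_{\beta}(-1)^{F}\,\omega_\beta\,G(k_\beta)\,dk_\beta\Big],
\tag{1.1}
$$

$$
G(k)=\psi(1+k)+\psi(1-k)-2\psi(1).
$$

The constants $\kappa,w,\nu_i$ are the classical frequencies, and $y,p$ are the quasi-energy and quasi-momentum in $AdS_3$. The sum runs over the seven positive roots of $\mathfrak d(2,1;\alpha)$, with $\omega_\beta,k_\beta$ given in (2.9). All wrapping effects are included.

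There are two further results. First, we obtain the one-loop terms of short string dimensions through order $\lambda^{-3/4}$, for any flux and radii. They confirm the QSC fits of [12] and correct one coefficient that was obtained by interpolation in [13]. Second, for pure R-R flux on $T^4$ we show that, to all orders in $\mathcal S$,

$$
E_1^{\rm dressing}=E_1^{\rm FS\ phase}+\frac{2\varphi^2}{\kappa},
\tag{1.2}
$$

where $\varphi$ is the twist that the string induces on the massless fermions.

The use of the algebraic curve for frequency sums goes back to [17], and contour integrals with a cotangent kernel were applied to the $AdS_5$ folded string in [18]. Gamma function kernels also occur in the curvature function of [19]. We use both sheets of the curve, which removes the integrals along the cuts, and we derive the spectrum from the Green–Schwarz equations, which accounts for the massless modes.

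In Sec. 2 we solve the fluctuation problem, and in Sec. 3 we sum the frequencies. Sec. 4 treats short strings. Sec. 5 treats large $\mathcal J$ and the dressing phase. Three appendices contain technical steps.

## 2 Folded string in $AdS_3\times S^3\times S^3\times S^1$

### 2.1 Classical solution

We take unit $AdS_3$ radius and sphere radii $\alpha_i^{-1/2}$, with $\alpha_1=\alpha$ and $\alpha_2=1-\alpha$. The torus is the case $\alpha=1$. The NS-NS and R-R three-forms have weights $q$ and $\hat q=\sqrt{1-q^2}$, with $|q|<1$. The charges are $(E,S,J_i)=\sqrt\lambda\,(\mathcal E,\mathcal S,\mathcal J_i)$.

Let $\partial_\pm=\partial_\tau\pm\partial_\sigma$ and $j=g^{-1}dg$. The equations of motion in conformal gauge are $(1+q)\partial_+j_-+(1-q)\partial_-j_+=0$. They are the compatibility conditions of [2]

$$
(\partial_\pm+l_\pm j_\pm)\Psi=0,\qquad l_\pm=\tfrac12\big(1\mp q+\hat q\,z^{\pm1}\big).
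\tag{2.1}
$$

We define

$$
U=\frac{\hat q}{2}\Big(z-\frac1z\Big)-q,\qquad V=\frac{\hat q}{2}\Big(z+\frac1z\Big).
\tag{2.2}
$$

The zeros of $U$ are $z_1=\sqrt{(1+q)/(1-q)}$, where $l_\pm=1$ and $V=1$, and $z_0=-1/z_1$, where $l_\pm=0$ and $V=-1$.

On the spheres the string follows the geodesics $g_i=e^{i\nu_i\tau\sigma_3}$, with $\nu_i=\alpha_i\mathcal J_i\geq0$. We also allow a momentum $\nu_0$ along a flat direction. The Virasoro constraints say that the $AdS_3$ currents $j_\pm$ are conjugate to $i\nu\sigma_3$, where

$$
\nu^2=\alpha_1\mathcal J_1^2+\alpha_2\mathcal J_2^2+\nu_0^2\ \geq\ (\nu_1+\nu_2)^2 .
\tag{2.3}
$$

Equality holds for $J_1=J_2$ and $\nu_0=0$, the case of [6]. We work with the strict inequality and reach equality by continuity.

In $AdS_3=SU(1,1)$ the string is rigid,

$$
g=e^{\frac i2(\kappa-w)\tau\sigma_3}\,g_0(\hat\sigma)\,e^{\frac i2(\kappa+w)\tau\sigma_3},\qquad \hat\sigma=\sigma-v\tau .
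\tag{2.4}
$$

In the frame rotating with the last factor, (2.1) has Bloch solutions $e^{-\frac i2(y\tau+p\hat\sigma)}$ times a periodic function of $\hat\sigma$. Here $iy/2$ is an eigenvalue of

$$
\tfrac12\big[(1+v)l_+j_++(1-v)l_-j_-\big]-\tfrac i2(\kappa+w)\sigma_3 .
$$

Hence $y^2$ is a Laurent polynomial in $z$ of degree two. Its extreme coefficients are fixed by $\nu$, and its values at $z_1$ and $z_0$ are $(\kappa\mp w)^2$. This leaves one free constant $\mu$:

$$
y^2=(w-\kappa W)^2-D(W^2-1)+\mu U,\qquad W=V+vU,\qquad D=\kappa^2-\nu^2 .
\tag{2.5}
$$

The folded string has two real cuts, $I_-\subset(0,z_1)$ and $I_+\subset(z_1,\infty)$, with mode numbers $\mp1$. Crossing $I_\pm$ sends $(y,p)$ to $(-y,\pm2-p)$. On the first sheet $(y,p)\simeq\nu(W,U)$ at $z=0,\infty$, and

$$
y(z_1)=\kappa-w,\qquad y(z_0)=-\kappa-w,\qquad p\simeq(\mathcal E\pm\mathcal S)\,U\quad\text{near }z_1,\ z_0 .
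\tag{2.6}
$$

Let $\mathcal C$ be a counterclockwise loop that meets the real axis only at $z_0$ and $z_1$. The function $(p-1)/y$ is holomorphic outside $\mathcal C$, and $(p+1)/y$ is holomorphic inside. Therefore

$$
\frac{p\mp1}{y}=\frac1{1+v}+2\oint_{\mathcal C}\frac{dz'}{2\pi i}\,\frac{1}{y(z')(z'-z)}\qquad\text{outside/inside }\mathcal C .
\tag{2.7}
$$

The conditions $p(z_0)=p(z_1)=0$ and $(p/y)_{z=0}=-1/(1-v)$ fix $w,v,\mu$ in terms of $\kappa,\nu$. Along the family, $\kappa\,d\mathcal E=w\,d\mathcal S+\nu\,d\nu$.

For $q=0$ one has $v=\mu=0$, and this is the string of [3] for all $\mathcal S,\mathcal J$. For $q\neq0$ we solve the conditions at small charges in App. B. The solution defines a string by the finite-gap construction [20], and its energy agrees with that of the drift-closed folded string of [13]. Our derivation holds along this branch as long as $|v|<1$ and the cuts remain real and separate.

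### 2.2 Quadratic fluctuations

We measure frequencies at fixed $\hat\sigma$ in the rotating frame. On the spheres we split the rotation equally between left and right, so their doublets have frequency and momentum $\pm\frac12\nu_i(W,U)$.

**Bosons.** A fluctuation $\delta g=g\chi$ changes the currents by $\delta j_\pm=\partial_\pm\chi+[j_\pm,\chi]$. Take the squared eigenfunction $\chi=\Psi\Psi^T\sigma_2$. Then $\delta j_\pm=(1-1/l_\pm)\partial_\pm\chi$, and the linearized equation of motion follows from

$$
\frac{1+q}{l_-}+\frac{1-q}{l_+}=2 .
$$

In $AdS_3$ these solutions have frequency and momentum $(y,p)$. At fixed frequency the fluctuation equation has six solutions. Four come from the curve, since $y$ has degree four. The other two are reparametrizations $\chi\propto j_\pm$, which have the spectrum of a free massless boson. The six are independent at large frequency, where they approach the eigenvectors of ${\rm ad}\,j_\pm$.

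In the same way, each sphere gives the modes $\pm\nu_i(W,U)$ and one free boson. After adding the circle and subtracting the ghosts, two free massless bosons remain.

**Fermions.** We show in App. A that kappa symmetry reduces the Green–Schwarz equations to

$$
\Big(\partial_-+\frac{1+q}2j_-\Big)\theta^1+\frac{\hat q}2j_-\theta^2=0,\qquad
\Big(\partial_++\frac{1-q}2j_+\Big)\theta^2+\frac{\hat q}2j_+\theta^1=0 .
\tag{2.8}
$$

Each $\theta^I$ lies in the $(\mathbf 2,\mathbf 2,\mathbf 2)$ of $SU(1,1)\times SU(2)^2$, and $j$ is the total current. The substitution $(\theta^1,\theta^2)=(z\Psi,\Psi)$ turns (2.8) into (2.1).

For each of the four sphere weights, (2.8) is a first order system of rank four. The frequency has degree four on the curve, and the four Bloch solutions are independent at large frequency. They therefore form a basis.

**Summary.** Define

$$
\omega_\beta=\tfrac12\big[\beta_0\,y+m_\beta W\big],\qquad k_\beta=\tfrac12\big[\beta_0\,p+m_\beta U\big],\qquad m_\beta=\beta_1\nu_1+\beta_2\nu_2 .
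\tag{2.9}
$$

The bosons have $\beta=(2,0,0),(0,2,0),(0,0,2)$, and the fermions have $\beta=(1,\pm1,\pm1)$.

The Floquet determinant of each system is the product of $1-e^{-2\pi ik}$ over its Bloch solutions. The periodic modes, with multiplicity, are thus the points of either sheet where $k_\beta\in\mathbb Z$. The second sheet carries the complex conjugates of the modes on the first. We shall use repeatedly the vanishing of the Killing form,

$$
\sum_\beta(-1)^F\beta_a\beta_b=4\delta_{ab}-4\delta_{ab}=0 .
\tag{2.10}
$$

All modes lie at real $z$. To see this, consider an $AdS_3$ doublet with sphere weight $m$, where $|m|<\nu$. The matrices $H_\pm=-i\sigma_3(j_\pm+im)$ are congruent to $\nu+m\sigma_3$, so they are positive. From (2.1),

$$
\partial_\sigma(\Psi^\dagger\sigma_3\Psi)={\rm Im}\,l_+\,\Psi^\dagger H_+\Psi-{\rm Im}\,l_-\,\Psi^\dagger H_-\Psi>0\qquad({\rm Im}\,z>0).
$$

The Floquet multiplier then cannot have modulus one. Hence ${\rm Im}\,k_\beta>0$ in the upper half plane, and $k_\beta$ is increasing on the real axis away from the cuts. In particular, the integrand of (1.1) is regular on $\mathcal C$.

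## 3 Sum over frequencies

### 3.1 Choice of state and regularization

We use the standard semiclassical prescription [3],

$$
\kappa E_1=\tfrac14\sum_{\rm modes}(-1)^F\,\mathsf s\,\omega .
\tag{3.1}
$$

Each oscillator appears as two conjugate modes, with $\mathsf s=+1$ for the one multiplying the annihilation operator. For bosons $\mathsf s$ is the sign of the symplectic norm. For fermions it specifies the Fock state.

The loop $\mathcal C$ divides the two-sheeted curve into an outer part $\Sigma_+$ and an inner part $\Sigma_-$. On $\Sigma_\pm$ the function

$$
n=\pm k_\beta-\beta_0/2
$$

is single valued. Exchanging the sheets reverses $\omega$ and $n$, and replaces $\beta$ by $(\beta_0,-\beta_1,-\beta_2)$. Bosonic modes have integer $n$, and fermionic modes have half-integer $n$.

In flat space $\omega=n$, so we assign $\mathsf s={\rm sign}\,n$. For bosons away from $z_0,z_1$ this equals ${\rm sign}\,z$ on the first sheet. That is the correct norm for the point-like string, and it cannot change along the family because the modes remain real and simple. The bosonic modes at the branch points have zero frequency.

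The modes at $z_0$ and $z_1$ are generated by global symmetries. To select the **superconformal primary**, we take $\mathsf s=+1$ at $z_1$ and $\mathsf s=-1$ at $z_0$ for every $\beta$. Relative to $\mathsf s={\rm sign}\,n$, the spheres, the $AdS_3$ boson and the fermions then add to $\kappa E_1$ the amount

$$
(\nu_1+\nu_2)+(\kappa-w)-2(\kappa-w).
\tag{3.2}
$$

We regulate (3.1) with a smooth cut-off on $|\omega|$ that is common to all fields. Near $z=\infty$ and $z=0$,

$$
\omega_\beta=(1\pm v)\,n+c_\beta+d_\beta/n+\dots,
$$

where $c_\beta$ is linear in $\beta$ and $d_\beta$ is quadratic.

Let $\Lambda$ be large and lie midway between two allowed values of $n$. By the Euler–Maclaurin formula, the modes with $|n|>\Lambda$ contribute to $\sum\mathsf s\,\omega$ three kinds of terms:

- the term $-(1\pm v)\Lambda^2$;
- terms proportional to $c_\beta^2$ or $d_\beta$, which cancel by (2.10);
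- terms common to all fields, which cancel between four bosonic and four fermionic families.

The two free bosons count here as one family with $\beta=0$. The common mode number cut-off of [6] differs from ours by terms quadratic in $\beta$, so it gives the same answer.

### 3.2 The exact formula

Introduce the even kernel

$$
\mathcal K(n)=\sum_{0<m<\Lambda}\Big(\frac1{n-m}-\frac1{n+m}\Big),
$$

where $m$ runs over the allowed values of $n$. Its residue at each mode with $|n|<\Lambda$ is ${\rm sign}\,n$. Set $b=1$ for bosons and $b=0$ for fermions. Then

$$
\mathcal K\simeq\frac{\Lambda^2-b/4}{n^2}\quad(n\to\infty),\qquad
\mathcal K\simeq\psi\big(\tfrac{1+b}2+n\big)+\psi\big(\tfrac{1+b}2-n\big)-2\log\Lambda\quad(\Lambda\to\infty).
\tag{3.3}
$$

We apply the residue theorem to $\omega\,\mathcal K(n)\,dn$ on $\Sigma_+$ and on $\Sigma_-$, moving $\mathcal C$ slightly off $z_0,z_1$. The cuts are interior to these surfaces and give no contribution. The two sheets contribute equally after the sum over $\beta$. Per sheet, each root gives

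$$
2\Lambda^2-\frac b2-\oint_{\mathcal C}\frac{dk_\beta}{2\pi i}\,\omega_\beta\Big[\mathcal K\big(k_\beta-\tfrac{\beta_0}2\big)+\mathcal K\big(k_\beta+\tfrac{\beta_0}2\big)\Big].
\tag{3.4}
$$

The first two terms come from $z=0,\infty$. The term $2\Lambda^2$ cancels against the modes with $|n|>\Lambda$.

By $\psi(1+k)=\psi(k)+1/k$, the square bracket equals

$$
2G(k)\quad(\beta_0=0,1),\qquad 2G(k)+\frac2{1-k^2}\quad(\beta_0=2),
$$

plus the constant $4\psi(1)-4\log\Lambda$. This constant drops out by (2.10). The poles at $k=0$ have cancelled, so $\mathcal C$ may again pass through $z_0,z_1$.

To obtain $\kappa E_1$, we take one half of the signed sum of (3.4) and add (3.2). The four bosonic families give $-1$ through the term $-b/2$. The result is (1.1), which we write as

$$
\kappa E_1=\nu_1+\nu_2-\kappa+\mathcal F,\qquad
\mathcal F=w-1-\oint_{\mathcal C}\frac1{2\pi i}\Big[\frac{y\,dp}{1-p^2}+\sum_\beta(-1)^F\omega_\beta\,G(k_\beta)\,dk_\beta\Big].
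\tag{3.5}
$$

Since $\partial E/\partial J_i=\nu_i/\kappa$, the first three terms amount to the shifts $E\to E+1$ and $J_i\to J_i+1$ in the classical energy.

### 3.3 Massless fermions and the $\mathfrak{sl}(2)$ state

Let $\nu\to\nu_1+\nu_2=\mathcal J$. For the root $(1,-1,-1)$, the functions

$$
\omega_*=\tfrac12(y-\mathcal JW),\qquad k_*=\tfrac12(p-\mathcal JU)
$$

then stay finite at $z=0,\infty$. The modes that move to these points become free chiral fermions. There are $N_*$ such roots, with $N_*=1$ for $S^3\times S^1$ and $N_*=2$ for $T^4$. Their zero modes have frequencies

$$
\varpi_\pm=-\lim_{z\to\infty,\,0}\big[\omega_*\mp(1\pm v)k_*\big],\qquad \eta\equiv\tfrac12(\varpi_++\varpi_--w).
\tag{3.6}
$$

The state considered in [6] has half of these zero modes filled. The $N_*$ supercharges of frequency $\omega_*(z_1)=\frac12(\kappa-w-\mathcal J)$ are filled as well. One sees this from the frequencies listed there. The massless zero modes enter with opposite signs, and the resonant fermions at mode number $\pm1$ are the second-sheet modes at $z_0,z_1$. Thus

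$$
\kappa E_1^{\mathfrak{sl}(2)}=\kappa E_1+N_*\big[\tfrac12(\kappa-\mathcal J)+\eta\big].
\tag{3.7}
$$

For $T^4$ and any $q$, we fill one zero mode of each chirality and obtain $\kappa E_1^{\mathfrak{sl}(2)}=\mathcal F+2\eta$. The primary of this multiplet has spin $S-1$ and $SU(2)$ spins $(\frac J2,\frac J2-1)$, as for the states of [12].

## 4 Short string expansion

### 4.1 One-loop energy

We count $\kappa,\nu,\nu_i$ as small quantities of degree one. Then $k_\beta$ is small on $\mathcal C$, and we may expand

$$
G(k)=-2\sum_{j\geq1}\zeta(2j+1)k^{2j}.
$$

The function $\mathcal F$ is even in each $\nu_i$. It is also even in $\kappa$, as follows from the substitution $z\to-1/z$.

To leading order $k_\beta=M_\beta U$ and $\omega_\beta=M_\beta V+\text{const}$, with $M_\beta=\frac12(\beta_0\kappa+m_\beta)$. The $\zeta(3)$ term follows from

$$
\oint\frac{VU^2dU}{2\pi i}=\frac{\hat q^2(5q^2-1)}8,\qquad \sum_\beta(-1)^FM_\beta^4=\frac34\,\Pi,
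$$

$$
\Pi=\big[\kappa^2-(\nu_1+\nu_2)^2\big]\big[\kappa^2-(\nu_1-\nu_2)^2\big].
$$

The rational terms are computed in App. B. Up to degree six,

$$
\mathcal F=\hat q^2\Big[-\frac D4+\frac{1-7q^2}8\kappa^2D+\frac{11q^2-3}{64}D^2-\frac3{16}(1-5q^2)\,\zeta(3)\,\Pi\Big],
\tag{4.1}
$$

$$
2\eta=1-w+\hat q^2\mathcal J\kappa\Big[\frac12+\frac{5q^2-1}8\kappa^2+\frac{\hat q^2}{16}D\Big].
\tag{4.2}
$$

These can be compared with the perturbative frequencies of [6], where $q=0$ and $D=\varepsilon^2-\varepsilon^4/2+\dots$. Equation (3.7) gives the following coefficients in $2\kappa E_1^{\mathfrak{sl}(2)}$:

$$
\varepsilon^2:\quad-\frac1{2\mathcal J}-\frac12+\Big[\frac14-\frac32\alpha(1-\alpha)\zeta(3)\Big]\mathcal J^2+\dots\qquad(S^3\times S^1),
$$

$$
\varepsilon^4:\quad-\frac1{8\mathcal J^2}+\frac{11}{32}-\frac38\zeta(3)+\dots\qquad(T^4).
$$

Expanding the frequencies of [6] at small $\mathcal J$ and summing them gives the same values.

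### 4.2 Strong coupling spectrum

The classical relation $\partial_{\mathcal S}\mathcal E^2=2w\,\partial_{\nu^2}\mathcal E^2$, together with App. B, gives

$$
\mathcal E^2=\nu^2+2\mathcal S+\hat q^2\Big[\nu^2\mathcal S+\frac32\mathcal S^2+\frac{5q^2-1}4\nu^4\mathcal S+\frac{8q^2-1}2\nu^2\mathcal S^2+\frac38(9q^2-1)\mathcal S^3\Big]+\dots .
\tag{4.3}
$$

For the primary, which lies on the leading Regge trajectory, set $\mathcal J_i=(J_i+1)/\sqrt\lambda$. Then

$$
(E+1)^2=\lambda\mathcal E^2+\sqrt\lambda\,\hat q^2\Big[-\mathcal S+(1-4q^2)\nu^2\mathcal S+\frac{7-47q^2}8\mathcal S^2-\frac38(1-5q^2)\zeta(3)\Pi\Big]+\dots .
\tag{4.4}
$$

For the $\mathfrak{sl}(2)$ state on $T^4$,

$$
E^2=\lambda\mathcal E^2+\sqrt\lambda\,\hat q^2\Big[-2\mathcal S-\mathcal J^2+\mathcal J\sqrt{\mathcal J^2+2\mathcal S}+\Big(1-8q^2-\frac32(1-5q^2)\zeta(3)\Big)\mathcal S^2\Big]+\dots .
\tag{4.5}
$$

In (4.5) we have also dropped degree four terms that contain $\mathcal J$, since they do not affect the orders below.

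Re-expanding at fixed $S$ and $J_i$ gives

$$
\begin{aligned}
E={}&\sqrt{2S}\,\lambda^{1/4}+e_0+\frac{2\mathsf J^2+\hat q^2(3S^2-e_1S)}{4\sqrt{2S}\,\lambda^{1/4}}+\frac{e_2}{\lambda^{1/2}}\\
&+\frac{-4\mathsf J^4+20\hat q^2\mathsf J^2S^2+3\hat q^2(39q^2-7)S^4+c_1\mathsf J^2S+c_2S^2+c_3S^3}{32\,(2S)^{3/2}\lambda^{3/4}}+\dots,
\end{aligned}
\tag{4.6}
$$

with the following coefficients.

| | leading Regge trajectory, any $\alpha$ | $\mathfrak{sl}(2)$ state, $T^4$ |
|---|---|---|
| $\mathsf J^2$ | $\alpha(J_1+1)^2+(1-\alpha)(J_2+1)^2$ | $J^2$ |
| $e_0,\ e_1,\ e_2$ | $-1,\ 2,\ 0$ | $0,\ 4,\ \hat q^2J/2$ |
| $c_1$ | $8\hat q^2$ | $-16\hat q^2$ |
| $c_3$ | $8\hat q^2(1-5q^2)\big(5-6\zeta(3)\big)$ | $8\hat q^2(1-5q^2)\big(7-6\zeta(3)\big)$ |

The entries are the classical and one-loop contributions. To regard them as complete at finite $S$, one needs the usual assumption that higher loops are regular at small charges, as in [22]. We do not prove this. The coefficient $c_2$ needs two loops and is left undetermined.

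For $T^4$, the terms through $\lambda^{-1/2}$ agree with [11, 13]. Their flux dependence, which follows there from an Ansatz, is derived here. The $\lambda^{-1/2}$ term of the $\mathfrak{sl}(2)$ state comes entirely from the massless zero modes. The $\lambda^{-3/4}$ one-loop terms of the leading trajectory are new, to our knowledge.

For the $\mathfrak{sl}(2)$ state at $q=0$ we find $c_1=-16$ and $c_3=56-48\zeta(3)$. These are the values fitted to QSC data in eq. (18) of [12]. In our normalization, eq. (1.11) of [13] has instead

$$
c_3=4\hat q^2\big[23-24\zeta(3)+q^2(72\zeta(3)-79)\big].
$$

This interpolates between a string field theory result at $q\to1$ and an earlier QSC fit at $q=0$, which has since been revised. Our expression has the same limit, $c_3/\hat q^2\to-224+192\zeta(3)$, so it agrees with both the string field theory result and the revised fit. We have not made a detailed comparison with [15, 16].

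## 5 Large $\mathcal J$ and the dressing phase

In this section $q=0$ and $J_1=J_2=J$, and we consider the $\mathfrak{sl}(2)$ state. As in [6], we expand first at small $\mathcal S$ and then at large $\mathcal J$. A term is called *analytic* if it is even under $(\mathcal S,\mathcal J)\to-(\mathcal S,\mathcal J)$, that is, if it contains an integer power of $\lambda$ at fixed $S,J$. We also use the variable $x=(z+1)/(z-1)$.

### 5.1 Non-analytic contributions to all orders

The massless bosons and fermions cancel at equal mode number. The massive families are

$$
(\omega,k)=\xi\mathcal J\,(V,U)+\beta_0\,(\omega_*,k_*).
$$

The bosons have $(\xi,\beta_0)=(1,2),(\alpha,0),(1-\alpha,0)$, and the fermions have $(1,1),(\alpha,1),(1-\alpha,1)$. For $T^4$ one sets $\alpha=1$ and omits $\xi=0$.

Each integer $k$ gives a frequency $\omega^+$ at $z>0$ and a frequency $\omega^-$ at $z<0$. A family contributes $\frac12(-1)^F\sum_k(\omega^+-\omega^-)$ to $\kappa E_1$.

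At each order in $\mathcal S$, the functions $\omega^\pm(k)$ are holomorphic for $|{\rm Im}\,k|<\xi\mathcal J$, except for poles at $k=\pm\xi$ where the cuts have shrunk to points. Inserting $\pi\cot\pi k$ splits the sum into three parts:

1. terms exponentially small in $\xi\mathcal J$;
2. residues at $k=\pm\xi$, together with the resonant frequencies $0$ and $w$ when $\xi=1$;
3. the integral over $k$, averaged above and below the real axis.

The equations for the curve are invariant when $\mathcal S,\mathcal J,\kappa,w,y$ and $x$ all change sign at fixed $p$. The large $\mathcal J$ expansion inherits this symmetry. The cuts lie at $x\sim\mathcal J$, and at fixed $x/\mathcal J$ both $k$ and $\omega/\kappa$ are even. The second part is therefore analytic.

For the third part, write $\omega=k+c+d/k+\dots$ at $z=\infty$. The map $z\to1/z$ sends $(\omega,k)$ to $(\omega,-k)$. Hence

$$
\frac12\int_{-\Lambda}^\Lambda(\omega^+-\omega^-)\,dk=\Lambda^2+2d\log\Lambda+\lim_{R\to\infty}{\rm Re}\Big[\int_{1/R}^R\omega\,dk-k^2-2ck-2d\log k\Big]_{k=k(R)},
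\tag{5.1}
$$

where the path lies in the upper half $z$ plane. The terms $\Lambda^2$ and the Euler–Maclaurin boundary terms cancel between bosons and fermions.

Since $k(R)\simeq\xi\mathcal JR/2$, everything else in (5.1) is quadratic in $\beta$, except for $-2d\log\xi$. By (2.10), the signed sum of a quadratic expression over the massive roots equals $N_*$ times its value on the massless root. This is why the dressing energy does not depend on $\alpha$.

The massless root has $d=0$, and $k_*=\varphi$ and $c=\omega_*-\varphi$ at $z=\infty$. This defines the twist $\varphi$. After an integration by parts, the quadratic terms give

$$
E_1^{\rm dressing}=\frac{N_*}\kappa\Big[\varphi^2-\int_{x=-1}^{1}k_*\,d\omega_*\Big].
\tag{5.2}
$$

At fixed $x$, the functions $k_*$, $\omega_*$ and $\kappa$ are odd under the symmetry above. So (5.2) is purely non-analytic.

It remains to evaluate the logarithms. If $\omega_*-k_*=\text{const}+\delta/z+\dots$, then $d=\frac12\xi\mathcal J(\xi\mathcal J+\beta_0\delta)$. They therefore contribute $\mathcal J\delta\,L$ to $\kappa E_1$, where

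$$
L=\alpha\log\alpha+(1-\alpha)\log(1-\alpha).
$$

To find $\delta$, note that $y\,dp$ is single valued, with poles only at $z=0,\infty$. It must have the form $(\mathcal J^2V^2+BV+C)\,dz/z$. Its residue at infinity gives $C=\mathcal J\delta$. Its values at $z=\pm1$, fixed by (2.6), give

$$
C=\kappa\mathcal E-w\mathcal S-\mathcal J^2=\kappa\,\frac{\partial E_0}{\partial\sqrt\lambda}.
$$

The full non-analytic energy is thus

$$
E_1^{\rm non\text{-}analytic}=L\,\frac{\partial E_0}{\partial\sqrt\lambda}+E_1^{\rm dressing}.
\tag{5.3}
$$

The first term is absorbed by the coupling $h=(\sqrt\lambda+L)/4\pi$ of [5, 6]. The second is independent of $\alpha$ for $0<\alpha<1$, and is exactly twice as large for $T^4$. Both statements hold to all orders in $\mathcal S$.

### 5.2 Comparison with the Bethe Ansatz

The functions $k_*$ and $\omega_*$ are holomorphic for $|x|\leq1$. Expand them as

$$
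k_*=\sum_{s\ \rm even}K_s\,x^{s-1},\qquad\omega_*=\omega_*(0)+\sum_{r=3,5,\dots}\Omega_r\,x^{r-1},
$$

and define $\Omega_1=\omega_*|_{x=0}-\omega_*|_{x=\infty}=\mathcal J-\kappa$. Then

$$
\varphi=\sum_sK_s,\qquad\int_{-1}^1k_*\,d\omega_*=\sum_{r,s}\frac{2(r-1)}{r+s-2}\,\Omega_rK_s .
\tag{5.4}
$$

At first order in $\mathcal S$, (2.5) and (2.6) give

$$
K_s=-\frac{\mathcal S}{\mathcal J}\,t^{s-1},\qquad\Omega_r=-\frac{\mathcal S}{\mathcal Jw}\,t^{r-1},\qquad t=w-\mathcal J,\quad w=\sqrt{1+\mathcal J^2}.
$$

Then $\varphi=-\mathcal S/2\mathcal J^2$, and (5.2) becomes $N_*\mathcal S^2\coth^{-1}(w)/(4\mathcal J^3w)$. This is the result of [6].

Now take $M^4=T^4$ and the $\mathfrak{sl}(2)$ Bethe equations used in [6], with dressing factor $e^{2i\Theta}$. Write the one-loop phase as

$$
\Theta^{(1)}=\frac1{8\pi}\sum_{r\ \rm odd,\ s\ even}a_{rs}\big[q_r(x_1)q_s(x_2)-q_s(x_1)q_r(x_2)\big],\qquad q_r(x)=\frac{x^{2-r}}{h(x^2-1)}.
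\tag{5.5}
$$

In the scaling limit $k_*$ is the resolvent of the roots. The total charges are $\sum_jq_s(x_j)=-2\pi K_s$ for even $s$, and they vanish for odd $s$. The phase changes the equation on the cuts to $\frac12(p_++p_-)+\mathcal V=\pm1$, where $p_\pm$ are the boundary values and

$$
\mathcal V=\frac1{\sqrt\lambda}\sum_{r,s}a_{rs}K_s\,\frac{x^{2-r}}{x^2-1}.
$$

To find the energy shift at fixed $S$ and $J$, consider the differential $y\,\delta p\,(1-x^{-2})\,dx$. It is regular at $x=\pm1$. Its residues at $x=0,\infty$ follow from (2.6), and its jump across the cuts is fixed by $\mathcal V$. This gives

$$
4\kappa\,\delta\mathcal E=-\oint_{\rm cuts}\frac{dx}{2\pi i}\,y\,\mathcal V\,(1-x^{-2}).
$$

We may replace $y$ by $2\omega_*$, since the difference has no cuts. Closing the contour on $x=0,\infty$ yields

$$
E_1^{\rm phase}=\frac1{2\kappa}\sum_{r,s}a_{rs}\,\Omega_rK_s .
\tag{5.6}
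$$

In App. C we show that the FS phase has $a_{rs}=-8(r-1)/(r+s-2)$. By (5.4), it reproduces exactly the integral in (5.2). This proves (1.2).

The other two phases [5, 7, 8] can be treated with the identity $\frac12\Omega_1+\sum_{r\geq3}\Omega_r=\varphi-\eta$, which follows from (3.6). From the massless frequency of [6], $\eta=-\mathcal S^2/(8\mathcal J^2w)+\dots$. The results are as follows.

| phase | $a_{rs}$ | $E_1^{\rm dressing}-E_1^{\rm phase}$ | leading term |
|---|---|---|---|
| BLMT | $4\frac{s-r}{r+s-2}$ | $\varphi(2\eta+\kappa-\mathcal J)/\kappa$ | $-\mathcal S^2/(2\mathcal J^4w)$ |
| BOSST | $4\frac{s-r}{r+s-2}-2\delta_{r1}$ | $2\varphi\eta/\kappa$ | $\mathcal S^3/(8\mathcal J^5w)$ |
| FS | $4\frac{s-r}{r+s-2}-4$ | $2\varphi^2/\kappa$ | $\mathcal S^2/(2\mathcal J^5)$ |

The first row is the mismatch of [6]. The BOSST phase removes it at order $\mathcal S^2$, but leaves a remainder at order $\mathcal S^3$.

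### 5.3 Discussion

The FS remainder has a simple meaning. A complex chiral fermion with momenta $n-\varphi$ has vacuum energy $\frac12(\varphi^2-|\varphi|)$ relative to the periodic case. The linear term depends on how the zero modes are filled. There are $2N_*$ such fermions, so the quadratic term adds $N_*\varphi^2/\kappa$ to the spacetime energy. This is precisely the first term of (5.2). It is a finite size effect, which the asymptotic equations do not contain.

Weak coupling gives an independent check. At large $\mathcal J$ one has $\varphi\simeq K_2=-(E-S-J)/\sqrt\lambda$. Write $E-S-J=h^2E^{(2)}+h^3E^{(3)}+\dots$. Then the term $2\varphi^2/\kappa$ corresponds to

$$
E^{(3)}\simeq\frac{(E^{(2)})^2}{2\pi J}.
$$

The wrapping correction conjectured from QSC data in [12] is

$$
E^{(3)}=\frac{2(J+1)}{\pi(2J+1)(2J+3)}\,(E^{(2)})^2,
$$

and its large $J$ limit is the same.

These two observations identify the remainder in (1.2) with massless wrapping, in the spirit of [10]. We have not derived it from the mirror thermodynamic Bethe Ansatz, and (1.2) does not depend on this interpretation. For $S^3\times S^1$, equations (3.5), (4.4) and (5.2) provide data against which a QSC at general $\alpha$ can be tested.

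## Appendix A. Reduction of the fermionic equations

The linearized type IIB equations are [21]

$$
\Gamma_+(\mathcal D_-\theta)^1=0,\qquad\Gamma_-(\mathcal D_+\theta)^2=0 .
$$

Here $\Gamma_\pm$ are the pulled back Dirac matrices, and $\mathcal D$ is the Killing spinor derivative.

In the left-invariant frame, the spin connection and both three-forms are proportional to the structure constants. Let $\hat f$ be their contraction with three Dirac matrices, normalized so that $\{\hat f,\Gamma_a\}=4j_a$ in the spinor representation. With a suitable orientation,

$$
\mathcal D_a=\partial_a+\tfrac12j_a(1+q\sigma_3)+\tfrac18\hat q\,\hat f\,\Gamma_a\sigma_1,
$$

where the Pauli matrices act on the index $I$.

Up to a sign, $\hat f=2(\Gamma^{012}+\sqrt\alpha\,\Gamma^{345}+\sqrt{1-\alpha}\,\Gamma^{678})$. It commutes with $j_a$ and satisfies $\hat f^2=0$. Its kernel $\mathcal N$ in the sixteen Weyl components is one copy of $(\mathbf 2,\mathbf 2,\mathbf 2)$. On $\mathcal N$ we have $\hat f\,\Gamma_a=4j_a$, so $\mathcal D$ preserves $\mathcal N$ and reduces to

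$$
\mathcal D_a=\partial_a+\tfrac12j_a(1+q\sigma_3+\hat q\sigma_1).
\tag{A.1}
$$

Kappa symmetry shifts $\theta^1$ and $\theta^2$ by arbitrary elements of the eight-dimensional kernels of $\Gamma_+$ and $\Gamma_-$. A spinor in $\mathcal N\cap\ker\Gamma_\pm$ would obey $j_\pm\theta=0$. The eigenvalues of $j_\pm$ are $i(\pm\nu\pm\nu_1\pm\nu_2)$, and none vanishes when (2.3) is strict.

Hence the coset gauge $\theta^I\in\mathcal N$ of [1] can be reached uniquely, and $\Gamma_\pm$ are injective on $\mathcal N$. The equations become $(\mathcal D_-\theta)^1=(\mathcal D_+\theta)^2=0$, which is (2.8). This gauge degenerates when (2.3) is saturated, but the gauge-invariant frequencies are continuous there.

## Appendix B. Expansion of the curve

Set $f=-1/y$ and $X=U+q$. Let $\langle\cdot\rangle$ denote the coefficient of $z^0$, and let $\mathsf Hz^n={\rm sign}(n)\,z^n$. For small charges, (2.7) and the condition at $z=0$ read

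$$
p=\frac1f\Big[\frac v{1-v^2}+\mathsf Hf\Big],\qquad\langle f\rangle=\frac1{1-v^2}.
\tag{B.1}
$$

In addition, $p$ must vanish at $X=q$, $V=\pm1$.

The algebra uses

$$
V^2=X^2+\hat q^2,\qquad\langle X^2\rangle=-\tfrac12\hat q^2,\qquad\langle X^4\rangle=\tfrac38\hat q^4,\qquad\langle VX^n\rangle=0 .
$$

Also, $\mathsf H(VX^n)$ is the polynomial part of $VX^n$ at large $X$, and $\mathsf H(X^n)$ is $V$ times the polynomial part of $X^n/V$.

Expand $f$ using (2.5). The odd degrees fix $v$, and the even degrees fix $\mu$ and $w$:

$$
v=-q\kappa+\tfrac12q\hat q^2\kappa^3+\dots,\qquad\mu=qD\big(1-\kappa^2+\tfrac38\hat q^2D\big)+\dots,
$$

$$
w=1+\hat q^2\Big[\frac{\kappa^2}2-\frac D4+\frac{5q^2-1}8\kappa^4+\frac{1-3q^2}8\kappa^2D+\frac{\hat q^2}{64}D^2\Big]+\dots .
\tag{B.2}
$$

Through degree three,

$$
y=-w+\kappa W+\tfrac12DU\big[X+\kappa V(X-2q)\big],\qquad p=U\big[\kappa+\tfrac12DV+\tfrac12\kappa D(UX+\hat q^2)\big].
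$$

Using $z\partial_zX=V$ and $z\partial_zV=X$, we find through degree four

$$
\oint\frac{y\,dp}{2\pi i}=\hat q^2\Big[\frac{\kappa^2}2+\frac{q^2}2\kappa^2D+\frac{1-3q^2}{16}D^2\Big],\qquad\oint\frac{y\,p^2dp}{2\pi i}=\hat q^2\,\frac{5q^2-1}8\,\kappa^4 .
$$

Subtracting both from $w-1$ gives the rational part of (4.1).

Equation (2.6) gives $\mathcal E=\kappa(1+\frac12\hat q^2D)+\dots$. Integrating $\kappa\,d\mathcal E=w\,d\mathcal S+\nu\,d\nu$ then gives

$$
D=2\mathcal S-\hat q^2\mathcal S\big(\nu^2+\tfrac52\mathcal S\big)+\dots .
$$

Finally, expanding (2.7) at $z=\infty$ and $z=0$ and inserting the result in (3.6) yields

$$
2\eta=1-w+\mathcal J\big[(1+v^2)\langle Vf\rangle+2v\langle Xf\rangle\big].
$$

Its expansion is (4.2).

## Appendix C. The Frolov–Sfondrini phase at one loop

In the form given in eq. (B.10) of [23], the massive dressing factor of [9] is

$$
e^{-2i\Theta}=e^{-2i\Theta_{\rm BES}}\,\frac{P(\gamma^{++}_{12})\,P(\gamma^{--}_{12})}{P(\gamma^{+-}_{12})\,P(\gamma^{-+}_{12})},\qquad P(\gamma)=R(\gamma+i\pi)R(\gamma-i\pi).
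$$

Here $R(\gamma)=\mathsf G(1-\frac\gamma{2\pi i})/\mathsf G(1+\frac\gamma{2\pi i})$, with $\mathsf G$ the Barnes function, and $e^\gamma\propto1/z$.

At strong coupling $\gamma^+-\gamma^-\simeq iU^2/2h$, and

$$
(\log P)''=\frac{\gamma+\sinh\gamma}{4\pi i\,\cosh^2(\gamma/2)}.
$$

The extra factor therefore adds to $\Theta^{(1)}$ the term

$$
\frac{U_1^2U_2^2}{32\pi h^2}\,\frac{\gamma+\sinh\gamma}{\cosh^2(\gamma/2)},\qquad\gamma=\log\frac{z_2}{z_1},
$$

where $z_1,z_2$ now denote the spectral parameters of the two magnons. Expanded in $1/x_1$ and $1/x_2$, this has the form (5.5) with $a_{rs}=8(r-1)/(s-r)$. Adding the Hernández–López coefficients [24] of the BES phase gives

$$
a_{rs}=-\frac{16(r-1)(s-1)}{(r+s-2)(s-r)}+\frac{8(r-1)}{s-r}=-\frac{8(r-1)}{r+s-2}.
$$
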